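\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OD}{\mathcal{O}_\Delta}
\newcommand{\Our}{\mathcal{O}^{ur}_\Delta}
\newcommand{\Ohat}{\widehat{\mathcal{O}}^{ur}_\Delta}
\newcommand{\Esep}{E^{sep}_\Delta}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Det}[1]{\mathcal{D}^{et}(\varphi_\Delta,\Gamma_\Delta,#1)}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bg}{(\!(}
\newcommand{\jg}{)\!)}
\newcommand{\bs}{[\![}
\newcommand{\js}{]\!]}

\newtheorem{thm}{Theorem}[section]
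\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{A short proof of the multivariable Fontaine equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and elementary proof of Z\'abr\'adi's theorem that multivariable \'etale $(\varphi,\Gamma)$-modules classify the mod $p$, the integral and the $p$-adic representations of a finite power of the absolute Galois group of $\Qp$. The proof uses neither induction on the number of variables nor perfectoid spaces.
\end{abstract}

\section{Introduction}

In \cite{Z} Z\'abr\'adi extended Fontaine's classification \cite{F} of the representations of $\Gal(\overline{\Qp}/\Qp)$ to finite powers of this group. Our aim is to derive his theorem from two short statements of semilinear algebra.

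Fix a nonempty finite set $\Delta$. For $\alpha\in\Delta$ let $G_\alpha$ be a copy of $\Gal(\overline{\Qp}/\Qp)$, let $H_\alpha$ be the kernel of its cyclotomic character $\chi$, and put $\Gamma_\alpha:=G_\alpha/H_\alpha\cong\Zp^\times$. Write $G_\Delta$, $H_\Delta$, $\Gamma_\Delta$ for the products of these groups over $\Delta$. With $X_\Delta:=\prod_\alpha X_\alpha$ consider the rings
\begin{align*}
E_\Delta&:=\Fp\bs X_\alpha\mid\alpha\in\Delta\js[X_\Delta^{-1}]\ ,\\
\OD&:=\varprojlim_h\ (\mathbb{Z}/p^h)\bs X_\alpha\mid\alpha\in\Delta\js[X_\Delta^{-1}]\ .
\end{align*}
The partial Frobenius $\varphi_\alpha$ substitutes $(1+X_\alpha)^p-1$ for $X_\alpha$, an element $\gamma\in\Gamma_\alpha$ substitutes $(1+X_\alpha)^{\chi(\gamma)}-1$ for $X_\alpha$, and both fix the remaining variables. Given a finite extension $K/\Qp$ with valuation ring $\OK$ and residue field $\kappa$, we extend these actions linearly to
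\[
E_{\Delta,\kappa}:=\kappa\otimes_{\Fp}E_\Delta\ ,\qquad \mathcal{O}_{\Delta,K}:=\OK\otimes_{\Zp}\OD\ ,\qquad \mathcal{E}_{\Delta,K}:=\mathcal{O}_{\Delta,K}[p^{-1}]\ .
\]
Over the first two rings, an \'etale $(\varphi_\Delta,\Gamma_\Delta)$-module is a finitely generated module $D$ on which the $\varphi_\alpha$ and $\Gamma_\Delta$ act semilinearly and commute, such that every linearization $\varphi_\alpha^*D\to D$ is bijective. Neither projectivity nor continuity is assumed. Over $\mathcal{E}_{\Delta,K}$ the \'etale modules are by definition those of the form $D[p^{-1}]$ with $D$ \'etale over $\mathcal{O}_{\Delta,K}$. We write $\Det{B}$ for the resulting category over a ring $B$. The theorem of \cite{Z} says that these three categories are equivalent to the categories $\Rep_\kappa(G_\Delta)$, $\Rep_{\OK}(G_\Delta)$ and $\Rep_K(G_\Delta)$ of continuous representations on finitely generated modules over $\kappa$, $\OK$ and $K$, respectively. We prove it in this generality and with the same functors (Theorems \ref{modp}, \ref{integral} and \ref{coeff}).

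The difficulty is to show that an \'etale module $D$ over $E_\Delta$ becomes trivial after a separable extension in each variable. We first look at $D$ along a single divisor $X_\alpha=0$, that is, over a field $k\bg X_\alpha\jg$ where $k$ is separably closed and contains the other variables. One inequality between valuations of matrices shows that $D$ there comes from $\Fp\bg X_\alpha\jg$ (Prop.\ \ref{twofrob}). So an extension in the variable $X_\alpha$ alone removes the ramification along this divisor. Once this is done for every $\alpha$, the vectors integral along all the divisors form a lattice over a complete local ring, and iterating the absolute Frobenius on this lattice produces periodic generators (Prop.\ \ref{purity}). An extension of the finite constant fields turns periodic vectors into fixed ones. The rest is Galois descent and d\'evissage, and the one vanishing statement needed for the latter follows from the mod $p$ case in rank $2$.

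The earlier proofs known to us are of two kinds. The proof in \cite{Z}, adapted to imperfect residue fields in \cite{RWZ}, is an induction on $|\Delta|$. It uses $K$-theory to show that $D$ is stably free, builds a chain of lattices ending in $D^{+*}_{\overline{\alpha}}$, applies the induction hypothesis modulo each $X_\alpha^r$, bounds the denominators uniformly in $r$, and passes to the limit over non-noetherian rings. Carter, Kedlaya and Z\'abr\'adi \cite{CKZ}, followed by Marquis \cite{M}, obtain more general results from Drinfeld's lemma for diamonds. In \cite{CKZ} this is combined with a perfectoid Riemann extension theorem, and one then has to descend to the imperfect ring. Here none of this is needed. Besides textbook commutative algebra we use three classical facts, recalled in section \ref{defs}, all of which already enter Fontaine's proof for $|\Delta|=1$.

\subsection{Attributions}

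The rings and the functors are those of \cite{Z}, and the d\'evissage follows \cite{F} and \cite{Z}. In Prop.\ \ref{twofrob} the computation of the determinant is that of Lemma 2.8 in \cite{Z}, and the idea of finding a lattice in one variable that is \'etale for the other Frobenii also comes from that paper. A closely related form of Drinfeld's lemma, for iterated Laurent series fields, is due to Genestier and Lafforgue (Lemme 4.2 in \cite{GL}). Under Katz's correspondence between Frobenius modules and local systems \cite{Ka}, Prop.\ \ref{purity} is a case of the Zariski--Nagata purity theorem. We prove it directly; using Frobenius to prove purity is an old idea (cf.\ \cite{Ku}), and the lattice in our proof is an analogue of Colmez's $D^+$ \cite{C}. The contribution of this note is the observation that these two statements together imply the theorem, along with the short arguments given for them.

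\section{Semilinear algebra of the partial Frobenii}

\subsection{Definitions and classical facts}\label{defs}

Put $E_\alpha:=\Fp\bg X_\alpha\jg$. A finite faithfully flat algebra $B'$ over a commutative ring $B$ is \emph{Galois} with finite group $G$ if $G$ acts on it by $B$-algebra automorphisms and the map $B'\otimes_BB'\to\prod_{g\in G}B'$, $x\otimes y\mapsto(xg(y))_g$, is bijective. This property is stable under base change, and a tensor product of Galois algebras is Galois under the product group. We use the following facts.
\begin{itemize}
\item[(FW)] (Fontaine--Wintenberger; \cite{W}, \cite{F}.) The action of $\Gamma_\alpha$ on $E_\alpha$ lifts to an action of $G_\alpha$ on $E_\alpha^{sep}$ which identifies $H_\alpha$ with $\Gal(E_\alpha^{sep}/E_\alpha)$ as a profinite group.
\item[(L)] (Lang's theorem for $\GL_d$; A.1.2 in \cite{F}.) If $k$ is a separably closed field of characteristic $p$ and $C\in\GL_d(k)$, then $U^{-1}CU^{(p)}=1$ for some $U\in\GL_d(k)$. Here $U^{(p)}$ is the entrywise $p$th power.
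\item[(G)] (Galois descent; II.5 in \cite{KO}.) If $B'/B$ is Galois with group $G$, then $B'\otimes_B\cdot$ and $(\cdot)^G$ are quasi-inverse equivalences between $B$-modules and $B'$-modules with a semilinear action of $G$.
\end{itemize}

For a collection of finite Galois extensions $E'_\alpha/E_\alpha$ inside $E^{sep}_\alpha$ we put
\[
E'_\Delta:=E_\Delta\otimes_{\bigotimes_\alpha E_\alpha}\bigotimes_\alpha E'_\alpha\ ,\qquad
\Esep:=E_\Delta\otimes_{\bigotimes_\alpha E_\alpha}\bigotimes_\alpha E^{sep}_\alpha=\bigcup E'_\Delta\ ,
\]
where $\bigotimes_\alpha$ is taken over $\Fp$. Then $E'_\Delta$ is finite free and Galois over $E_\Delta$ with group $\prod_\alpha\Gal(E'_\alpha/E_\alpha)$, and $\Esep$ is free over $E'_\Delta$. By (FW) the group $G_\Delta$ acts on $\Esep$. So does $\varphi_\alpha$, through the $p$th power map on $E_\alpha^{sep}$ and the identity on $E_\beta^{sep}$ for $\beta\neq\alpha$. These actions commute, and $\varphi_s:=\prod_\alpha\varphi_\alpha$ is the $p$th power map. We denote the $p$th power map of any other $\Fp$-algebra by $\varphi_s$ as well. A superscript $\varphi_\Delta$ indicates the elements fixed by every $\varphi_\alpha$.

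\begin{lem}\label{rings}
Write $E'_\alpha=\mathbb{F}_{q_\alpha}\bg Y_\alpha\jg$ and $Y_\Delta:=\prod_\alpha Y_\alpha$.
\begin{itemize}
\item[$(a)$] We have $E'_\Delta=(\bigotimes_\alpha\mathbb{F}_{q_\alpha})\bs Y_\alpha\mid\alpha\in\Delta\js[Y_\Delta^{-1}]$.
\item[$(b)$] We have $(\Esep)^{\varphi_\Delta}=\Fp$.
\item[$(c)$] The elements $1,X_\alpha,\dots,X_\alpha^{p-1}$ form a basis of $E'_\Delta$ as a module over itself via $\varphi_\alpha$.
\end{itemize}
\end{lem}
\begin{proof}
$(a)$ For any $\Fp$-algebra $B$ we have $B\bs X_\alpha\js\otimes_{\Fp\bs X_\alpha\js}\mathbb{F}_{q_\alpha}\bs Y_\alpha\js=(B\otimes\mathbb{F}_{q_\alpha})\bs Y_\alpha\js$, since both sides are $X_\alpha$-adically complete and they agree modulo each $X_\alpha^r$. Apply this to one variable after the other and invert $X_\Delta$.

$(b)$ By $(a)$ the ring $E'_\Delta$ is a finite product of domains, and its idempotents lie in $\bigotimes_\alpha\mathbb{F}_{q_\alpha}$. An invariant element $u$ satisfies $u^p=u$, so it is an $\Fp$-linear combination of idempotents. Thus $u$ lies in $\bigotimes_\alpha\mathbb{F}_{q_\alpha}$, a Galois $\Fp$-algebra whose group is generated by the $\varphi_\alpha$. Hence $u\in\Fp$.

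$(c)$ This is clear for $E_\Delta$. Let $(b_j)$ be a basis of $E'_\Delta$ over $E_\Delta$ obtained by multiplying bases of the extensions $E'_\beta/E_\beta$. As $E'_\alpha/E_\alpha$ is separable, $(\varphi_\alpha(b_j))$ is another such basis. So each element is uniquely of the form $\sum_{i,j}X_\alpha^i\varphi_\alpha(a_{ij}b_j)$ with $a_{ij}\in E_\Delta$.
\end{proof}

An \emph{\'etale $\varphi_\Delta$-module} over $E'_\Delta$ is a finitely generated module $D$ with commuting semilinear operators $\varphi_\alpha$ whose linearizations are bijective. By $(c)$ the linearization of $\varphi_\alpha$ is the map
\begin{equation}\label{criterion}
D^{\oplus p}\to D\ ,\qquad (x_0,\dots,x_{p-1})\mapsto\sum_{i=0}^{p-1}X_\alpha^i\varphi_\alpha(x_i)\ .
\end{equation}
This description shows that kernels and cokernels of morphisms of \'etale modules are \'etale. It also shows that an \'etale module over $E'_\Delta$ is \'etale over $E_\Delta$, and that so are its invariants under any group of $E_\Delta$-linear automorphisms commuting with the $\varphi_\alpha$.

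The next lemma is standard (cf.\ Prop.\ 3.2.13 in \cite{KL}).

\begin{lem}\label{proj}
A finitely generated module $D$ over a noetherian domain $R$ of characteristic $p$ is projective if $\varphi_s^*D\cong D$.
\end{lem}
\begin{proof}
Fitting ideals commute with base change, so every Fitting ideal $J$ of $D$ satisfies $J=\varphi_s(J)R\subseteq J^2$. Hence $J$ is $0$ or $R$, and $D$ is projective by Prop.\ 20.8 in \cite{E}.
\end{proof}

\subsection{Two lattice arguments}

Let $k$ be a separably closed field of characteristic $p$. On $k\bg X\jg$ we have $\varphi_s=\sigma\tau=\tau\sigma$, where
\[
\sigma\Big(\sum a_nX^n\Big):=\sum a_n^pX^n\ ,\qquad \tau\Big(\sum a_nX^n\Big):=\sum a_nX^{pn}\ .
\]

\begin{pro}\label{twofrob}
Let $M$ be a $k\bg X\jg$-vector space of finite dimension $d$ with commuting semilinear operators $\sigma$ and $\tau$ whose matrices are invertible. Then $M$ has a basis in which the matrix of $\sigma\tau$ lies in $\GL_d(\Fp\bg X\jg)$.
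\end{pro}
\begin{proof}
Take any basis $e_1,\dots,e_d$. Let $C$ be the matrix of $\tau$ and $B_m$ that of $\sigma^m$ ($m\geq0$). The relation $\tau\sigma^m=\sigma^m\tau$ reads
\begin{equation}\label{commute}
\tau(B_m)=C^{-1}B_m\,\sigma^m(C)\ .
\end{equation}
Denote by $v$ the least $X$-adic valuation of an entry of a matrix. It is preserved by $\sigma$ and multiplied by $p$ under $\tau$. So \eqref{commute} gives $pv(B_m)\geq v(C^{-1})+v(B_m)+v(C)$ and $pv(\det B_m)=v(\det B_m)$, that is,
\[
v(B_m)\geq\frac{v(C)+v(C^{-1})}{p-1}\qquad\text{and}\qquad v(\det B_m)=0\ .
\]
The lower bound does not depend on $m$, so the vectors $\sigma^m(e_i)$ span a $\sigma$-stable $k\bs X\js$-lattice. In a basis of this lattice the matrix $B$ of $\sigma$ is integral. The statement on determinants holds in every basis, whence $B\in\GL_d(k\bs X\js)$.

A change of basis by $U$ replaces $B$ with $U^{-1}B\sigma(U)$. By (L) we can arrange that $B\equiv1\pmod X$. If $B\equiv1+X^rN\pmod{X^{r+1}}$ with $r\geq1$ and $N\in k^{d\times d}$, we solve the Artin--Schreier equations $Z-Z^{(p)}=N$ in $k^{d\times d}$, and $U=1+X^rZ$ achieves $B\equiv1\pmod{X^{r+1}}$. These changes of basis converge and yield a basis with $B=1$. In this basis \eqref{commute} says that $\sigma(C)=C$. So the matrix $C$ of $\tau$, which is now also the matrix of $\sigma\tau$, has entries in $\Fp\bg X\jg$.
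\end{proof}

The second statement concerns the absolute Frobenius only. Put $R^+:=\Fq\bs Y_\alpha\mid\alpha\in\Delta\js$ and $R:=R^+[Y_\Delta^{-1}]$. Let $k_\alpha$ be a separable closure of the fraction field of $\Fq\bs Y_\beta\mid\beta\neq\alpha\js$. Expansion in $Y_\alpha$ embeds $R$ into the field $F_\alpha:=k_\alpha\bg Y_\alpha\jg$, whose valuation we denote by $v_\alpha$. An element $f\in R$ lies in $R^+$ if and only if $v_\alpha(f)\geq0$ for all $\alpha$.

The monomials $Y^i=\prod_\beta Y_\beta^{i_\beta}$ with $i\in I:=\{0,\dots,p-1\}^\Delta$ form a basis of $R$ over $\varphi_s(R)$. Those with $i_\alpha=0$ form a basis of $k_\alpha$ over $\varphi_s(k_\alpha)$, because a $p$-basis of a field remains a $p$-basis in a separable algebraic extension. Consequently
\begin{equation}\label{nocancel}
v_\alpha\Big(\sum_{i\in I}Y^if_i^p\Big)=\min_{i\in I}\big(i_\alpha+pv_\alpha(f_i)\big)\qquad\text{for all }f_i\in F_\alpha\ .
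\end{equation}
Indeed, the terms attaining the minimum share the same $i_\alpha$, so their leading coefficients cannot cancel.

\begin{pro}\label{purity}
Let $D$ be a finitely generated $R$-module with a semilinear operator $\varphi_s$ whose linearization is bijective. Assume that $F_\alpha\otimes_RD$ has a basis fixed by $\varphi_s$ for each $\alpha\in\Delta$. Then $D^{\varphi_s^N=\id}$ is finite for every $N\geq1$, and it generates $D$ for some $N$.
\end{pro}
\begin{proof}
By Lemma \ref{proj} the module $D$ embeds into some $R^n$ and into each $F_\alpha\otimes_RD$. In the fixed basis $\varphi_s$ raises coordinates to the $p$th power, which gives the finiteness. Let $L_\alpha$ be the $k_\alpha\bs Y_\alpha\js$-span of this basis and put
\[
L:=\{x\in D\mid x\in L_\alpha\text{ for all }\alpha\in\Delta\}\ .
\]
This is a $\varphi_s$-stable $R^+$-module with $L[Y_\Delta^{-1}]=D$. For large $c$ the embedding $D\subseteq R^n$ sends each $L_\alpha$ into $Y_\alpha^{-c}k_\alpha\bs Y_\alpha\js^n$, hence it sends $L$ into $Y_\Delta^{-c}(R^+)^n$. So $L$ is finitely generated over $R^+$.

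Let $x\in L$ and write $x=\sum_{i\in I}Y^i\varphi_s(x_i)$ with $x_i\in D$. By \eqref{nocancel}, any coordinate $f$ of $x_i$ in the fixed basis of $F_\alpha\otimes_RD$ satisfies $i_\alpha+pv_\alpha(f)\geq0$. As $i_\alpha<p$, this forces $v_\alpha(f)\geq0$. Therefore all the $x_i$ lie in $L$, and $x\equiv\varphi_s(x_0)\pmod{\mathfrak{m}L}$ where $\mathfrak{m}$ is the maximal ideal of $R^+$.

Thus $\varphi_s$ is surjective on the finite set $L/\mathfrak{m}L$, so some power $\varphi_s^N$ is the identity there. For $x\in L$ and $j\geq0$ we get $\varphi_s^{Nj}(\varphi_s^N(x)-x)\in\mathfrak{m}^{p^{Nj}}L$. Hence the sequence $\varphi_s^{Nj}(x)$ converges $\mathfrak{m}$-adically to an element of $L$ that is fixed by $\varphi_s^N$ and congruent to $x$ modulo $\mathfrak{m}L$. By Nakayama's lemma these elements generate $L$, so they generate $D$.
\end{proof}

\section{The equivalence modulo $p$}

\subsection{The functor $\DD$}

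For $V$ in $\Rep_{\Fp}(G_\Delta)$ put $\DD(V):=(\Esep\otimes_{\Fp}V)^{H_\Delta}$. Here $G_\Delta$ acts diagonally and the $\varphi_\alpha$ act on the first factor. By (G), applied to each $E'_\Delta$, any $E_\Delta$-module $D$ satisfies
\begin{equation}\label{Hinv}
(\Esep\otimes_{E_\Delta}D)^{H_\Delta}=D\ .
\end{equation}

\begin{pro}\label{functorD}
The module $\DD(V)$ belongs to $\Det{E_\Delta}$, and the natural map $\Esep\otimes_{E_\Delta}\DD(V)\to\Esep\otimes_{\Fp}V$ is bijective.
\end{pro}
\begin{proof}
Choose the $E'_\alpha$ so that $H_\Delta$ acts on $V$ through $\prod_\alpha\Gal(E'_\alpha/E_\alpha)$, and put $D:=(E'_\Delta\otimes_{\Fp}V)^{H_\Delta}$. This module is finitely generated because $E_\Delta$ is noetherian, and it is \'etale by \eqref{criterion}. By (G) we have $E'_\Delta\otimes_{E_\Delta}D\cong E'_\Delta\otimes_{\Fp}V$. Extend scalars to $\Esep$; then \eqref{Hinv} shows that $D=\DD(V)$.
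\end{proof}

\subsection{The functor $\VV$}

For an \'etale $\varphi_\Delta$-module $D$ over $E_\Delta$ put $\VV(D):=(\Esep\otimes_{E_\Delta}D)^{\varphi_\Delta}$. Everything rests on the following.

\begin{pro}\label{key}
If $D$ is an \'etale $\varphi_\Delta$-module over one of the rings $E'_\Delta$, then the $\Esep$-module $\Esep\otimes_{E'_\Delta}D$ is generated by its $\varphi_\Delta$-invariants.
\end{pro}
\begin{proof}
The module $D$ is also \'etale over $E_\Delta$, and $\Esep\otimes_{E_\Delta}D$ maps equivariantly onto $\Esep\otimes_{E'_\Delta}D$. So we may assume that the base ring is $E_\Delta$, which frees the notation $E'_\alpha$.

\emph{Step 1. Choosing an extension in each variable.} Let $l_\alpha$ be a separable closure of the fraction field of $\Fp\bs X_\beta\mid\beta\neq\alpha\js$. Under the embedding $E_\Delta\subset l_\alpha\bg X_\alpha\jg$ the map $\tau$ extends $\varphi_\alpha$, and $\sigma$ extends $\prod_{\beta\neq\alpha}\varphi_\beta$. By Prop.\ \ref{twofrob} the space $l_\alpha\bg X_\alpha\jg\otimes_{E_\Delta}D$ has a basis in which $\varphi_s$ has a matrix $C_\alpha\in\GL_d(E_\alpha)$. By (L) there are a finite Galois extension $E'_\alpha/E_\alpha$ and a matrix $U_\alpha\in\GL_d(E'_\alpha)$ with $U_\alpha^{-1}C_\alpha U_\alpha^{(p)}=1$. After enlarging the constant fields we have $E'_\alpha=\Fq\bg Y_\alpha\jg$ with the same $q$ for all $\alpha$.

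\emph{Step 2. Finding periodic generators of $E'_\Delta\otimes_{E_\Delta}D$.} By Lemma \ref{rings}$(a)$ the ring $E'_\Delta$ is a finite product of copies of the ring $R$ of Prop.\ \ref{purity}, each of which is preserved by $\varphi_s$. Fix one factor $R$. The map $E_\Delta\to R$ is flat, hence injective, and it substitutes for each $X_\beta$ a nonzero series $\xi_\beta\in Y_\beta\Fq\bs Y_\beta\js$. Its restriction $\Fp\bs X_\beta\mid\beta\neq\alpha\js\to\Fq\bs Y_\beta\mid\beta\neq\alpha\js$ extends to an embedding $l_\alpha\to k_\alpha$. Together with $X_\alpha\mapsto\xi_\alpha$ this defines an embedding $l_\alpha\bg X_\alpha\jg\to F_\alpha$ that extends $E_\Delta\to R$. So $F_\alpha\otimes_{E_\Delta}D$ has a basis in which $\varphi_s$ has matrix $C_\alpha$. Since the map $E_\alpha\to R$ factors through $E'_\alpha$, we may change this basis by $U_\alpha$ and obtain one fixed by $\varphi_s$.

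Therefore Prop.\ \ref{purity} applies to $R\otimes_{E_\Delta}D$. Taking a common multiple $N$ of the exponents belonging to the various factors, we find that
\[
W:=(E'_\Delta\otimes_{E_\Delta}D)^{\varphi_s^N=\id}
\]
is a finite $\Fp$-vector space which generates $E'_\Delta\otimes_{E_\Delta}D$.

\emph{Step 3. Passing from periodic to fixed vectors.} The $\varphi_\alpha$ preserve $W$, and they are invertible on it because their product is. Choose $m\geq1$ with $\varphi_\alpha^m=\id$ on $W$ for all $\alpha$. The subring $\Lambda:=\bigotimes_\alpha\mathbb{F}_{p^m}$ of $\Esep$ is Galois over $\Fp$ with group $(\mathbb{Z}/m)^\Delta$, generated by the $\varphi_\alpha$. This group acts diagonally on $\Lambda\otimes_{\Fp}W$, which by (G) is spanned over $\Lambda$ by its invariants. The map $\Lambda\otimes_{\Fp}W\to\Esep\otimes_{E_\Delta}D$ commutes with the $\varphi_\alpha$, and its image contains the generating set $W$. The claim follows.
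\end{proof}

\begin{cor}\label{functorV}
For an \'etale $\varphi_\Delta$-module $D$ over $E_\Delta$ the space $\VV(D)$ is finite, and the natural map $\Esep\otimes_{\Fp}\VV(D)\to\Esep\otimes_{E_\Delta}D$ is bijective.
\end{cor}
\begin{proof}
By Prop.\ \ref{key} there is a finite subspace $V\subseteq\VV(D)$ for which $f\colon\Esep\otimes_{\Fp}V\to\Esep\otimes_{E_\Delta}D$ is onto. Choose $E'_\Delta$ with $V\subseteq E'_\Delta\otimes_{E_\Delta}D$. The kernel $D'$ of $E'_\Delta\otimes_{\Fp}V\to E'_\Delta\otimes_{E_\Delta}D$ is \'etale, and $\ker f=\Esep\otimes_{E'_\Delta}D'$ by flatness. By Prop.\ \ref{key} again, $\ker f$ is generated by its invariants. By Lemma \ref{rings}$(b)$ these lie in $V$, on which $f$ is injective. So $f$ is bijective, and taking invariants gives $V=\VV(D)$.
\end{proof}

If $D$ lies in $\Det{E_\Delta}$, then $G_\Delta$ acts diagonally on $\Esep\otimes_{E_\Delta}D$ and preserves $\VV(D)$. This finite set is contained in some $E'_\Delta\otimes_{E_\Delta}D$, so an open subgroup of $H_\Delta$ acts trivially on it. The action of $G_\Delta$ is then continuous by the next lemma.

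\begin{lem}\label{cont}
A homomorphism from $G_\Delta$ to a finite group is continuous if it is trivial on an open subgroup of $H_\Delta$.
\end{lem}
\begin{proof}
It suffices to show that the kernel $N$ of its restriction to $G_\alpha$ is open. Let $n$ be the index of $N$, and let $Z\subset G_\alpha$ be the closed subgroup generated by an element $g$ with $\chi(g)=1+p$. Then $Z^n:=\{z^n\mid z\in Z\}$ is a compact subgroup of $N$ with open image in $\Gamma_\alpha$. The group $N\cap H_\alpha$ is open in $H_\alpha$ and normal in $G_\alpha$. So the subgroup $(N\cap H_\alpha)Z^n$ of $N$ is compact and of finite index in $G_\alpha$, hence open.
\end{proof}

\begin{thm}\label{modp}
The functor $\DD\colon\Rep_{\Fp}(G_\Delta)\to\Det{E_\Delta}$ is an equivalence of tensor categories with quasi-inverse $\VV$.
\end{thm}
\begin{proof}
The isomorphisms of Prop.\ \ref{functorD} and Cor.\ \ref{functorV} commute with $G_\Delta$ and with the $\varphi_\alpha$. Taking $\varphi_\Delta$-invariants in the first gives $\VV(\DD(V))\cong V$ by Lemma \ref{rings}$(b)$. Taking $H_\Delta$-invariants in the second gives $\DD(\VV(D))\cong D$ by \eqref{Hinv}. Finally, tensor together the isomorphisms of Prop.\ \ref{functorD} for $V_1$ and $V_2$ and take $H_\Delta$-invariants to get $\DD(V_1)\otimes_{E_\Delta}\DD(V_2)\cong\DD(V_1\otimes_{\Fp}V_2)$.
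\end{proof}

\begin{rem}
We never need $D$ to be free over $E_\Delta$, but this (Cor.\ 3.16 in \cite{Z}) can be recovered by a variant of the argument for Lemma 3.4 there. Let $D=\DD(V)$, write $\rho$ for the action on $V$, and choose the $E'_\alpha$ as in the proof of Prop.\ \ref{functorD}. Let $A_\alpha\subseteq\operatorname{End}(V)$ be the $\Fp$-span of $\rho(H_\alpha)$, with $H_\alpha$ acting by left multiplication. By (G) the right $E_\alpha\otimes A_\alpha$-module $(E'_\alpha\otimes A_\alpha)^{H_\alpha}$ becomes free of rank one over $E'_\alpha\otimes A_\alpha$. By the Krull--Schmidt theorem it is itself free on a generator $u_\alpha$, which is then a unit of $E'_\alpha\otimes A_\alpha$. Distinct $A_\alpha$ commute, so $\prod_\alpha u_\alpha$ maps a basis of $V$ to an $H_\Delta$-invariant basis of $E'_\Delta\otimes_{\Fp}V$. This is a basis of $D$.
\end{rem}

\section{Lifting to characteristic $0$}

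\subsection{A cohomological lemma}

\begin{lem}\label{H1}
Let $c_\alpha\in\Esep$ $(\alpha\in\Delta)$ satisfy $(\varphi_\beta-\id)(c_\alpha)=(\varphi_\alpha-\id)(c_\beta)$ for all $\alpha,\beta$. Then there is a $y\in\Esep$ with $c_\alpha=y-\varphi_\alpha(y)$ for all $\alpha$.
\end{lem}
\begin{proof}
Choose $E'_\Delta$ containing the $c_\alpha$. By the hypothesis, the formulas $\varphi_\alpha(e_1):=e_1$ and $\varphi_\alpha(e_2):=c_\alpha e_1+e_2$ define commuting operators on $E'_\Delta e_1\oplus E'_\Delta e_2$, making it an \'etale $\varphi_\Delta$-module. By Prop.\ \ref{key} there is an invariant vector $ye_1+ze_2$ with $y,z\in\Esep$ and $z\neq0$. Then $z$ is invariant, so it lies in $\Fp$ and we may assume $z=1$. Invariance now means $\varphi_\alpha(y)+c_\alpha=y$.
\end{proof}

\subsection{The coefficient rings}

Let $\mathcal{O}_\alpha\subseteq\OD$ be the $p$-adic completion of $\Zp\bs X_\alpha\js[X_\alpha^{-1}]$, a complete discrete valuation ring with residue field $E_\alpha$. Let $\mathcal{O}'_\alpha$ be its unramified extension with residue field $E'_\alpha$, and let $\mathcal{O}^{ur}_\alpha$ be the union of these rings. By the functoriality of unramified extensions, the actions of $\varphi_\alpha$ and $G_\alpha$ on $\mathcal{O}_\alpha$ and on $E_\alpha^{sep}$ determine commuting actions on $\mathcal{O}_\alpha^{ur}$. With $\bigotimes_\alpha$ now taken over $\Zp$, put
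\[
\mathcal{O}'_\Delta:=\OD\otimes_{\bigotimes_\alpha\mathcal{O}_\alpha}\bigotimes_\alpha\mathcal{O}'_\alpha\ ,\qquad\Our:=\bigcup\mathcal{O}'_\Delta\ ,\qquad\Ohat:=\varprojlim_h\Our/p^h\ .
\]
The last two rings carry commuting actions of $G_\Delta$ and the $\varphi_\alpha$, and reduce to $\Esep$ modulo $p$.

The ring $\OD$ is noetherian, $p$-adically complete and $p$-torsion free. The algebra $\mathcal{O}'_\Delta$ is finite free and Galois over it with group $\prod_\alpha\Gal(E'_\alpha/E_\alpha)$. In particular, $\Our$ is faithfully flat over both $\OD$ and $\Zp$. For $D=\mathcal{O}'_\Delta$ the map \eqref{criterion} is a map of $p$-adically complete, $p$-torsion free groups that is bijective modulo $p$, so it is bijective. Hence Lemma \ref{rings}$(c)$, the description \eqref{criterion} of the linearization, and the consequences drawn from it hold over $\OD$ and $\mathcal{O}'_\Delta$ too.

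\subsection{The integral and rational equivalences}

For $T$ in $\Rep_{\Zp}(G_\Delta)$ and $D$ in $\Det{\OD}$ put
\[
\DD(T):=(\Ohat\otimes_{\Zp}T)^{H_\Delta}\ ,\qquad\TT(D):=(\Ohat\otimes_{\OD}D)^{\varphi_\Delta}\ .
\]
For objects killed by a power of $p$ we may replace $\Ohat$ with $\Our$.

\begin{pro}\label{torsion}
The functors $\DD$ and $\TT$ are quasi-inverse equivalences between the subcategories of objects killed by a power of $p$. If $T$ and $D$ correspond to each other, then $\Our\otimes_{\Zp}T\cong\Our\otimes_{\OD}D$, naturally and compatibly with all the actions.
\end{pro}
\begin{proof}
Formula \eqref{Hinv} and the proof of Prop.\ \ref{functorD} use only (G), \eqref{criterion} and the noetherian property. So they apply verbatim over $\OD$: for finite $T$ the module $\DD(T)$ is \'etale and $\Our\otimes_{\OD}\DD(T)\cong\Our\otimes_{\Zp}T$. The $\varphi_\Delta$-invariants of the right hand side contain $T$. By Lemma \ref{rings}$(b)$ and left exactness their length is at most that of $T$. Hence $\TT(\DD(T))\cong T$.

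Now let $p^hD=0$. We show by induction on $h$ that $\TT(D)$ is finite and that
\begin{equation}\label{compare}
\Our\otimes_{\Zp}\TT(D)\to\Our\otimes_{\OD}D
\end{equation}
is bijective. For $h=1$ this is Cor.\ \ref{functorV}. For $h>1$ it holds for the \'etale modules $D_1:=D[p]$ and $D_2:=D/D_1$. Lift a given element of $\TT(D_2)$ to some $x\in\Our\otimes_{\OD}D$. The elements $c_\alpha:=\varphi_\alpha(x)-x$ lie in $\Our\otimes_{\OD}D_1\cong\Esep\otimes_{\Fp}\TT(D_1)$, and their coordinates in a basis of $\TT(D_1)$ satisfy the hypothesis of Lemma \ref{H1}. So $c_\alpha=y-\varphi_\alpha(y)$ for some $y\in\Our\otimes_{\OD}D_1$, and $x+y$ is an invariant lift. Thus
\[
0\to\TT(D_1)\to\TT(D)\to\TT(D_2)\to0
\]
is exact, and the five lemma completes the induction.

Being finite, $\TT(D)$ is fixed by an open subgroup of $H_\Delta$, so it is a continuous representation by Lemma \ref{cont}. Taking $H_\Delta$-invariants in \eqref{compare} gives $\DD(\TT(D))\cong D$.
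\end{proof}

\begin{thm}\label{integral}
The functor $\DD\colon\Rep_{\Zp}(G_\Delta)\to\Det{\OD}$ is an equivalence of tensor categories with quasi-inverse $\TT$.
\end{thm}
\begin{proof}
Over a $p$-adically complete noetherian ring, $M\mapsto(M/p^hM)_h$ identifies finitely generated modules with systems $(M_h)$ of finitely generated modules equipped with isomorphisms $M_{h+1}/p^hM_{h+1}\cong M_h$. A representation $T$ is continuous if and only if all the $T/p^hT$ are, and by \eqref{criterion} a module $D$ is \'etale if and only if all the $D/p^hD$ are. The equivalence of Prop.\ \ref{torsion} is additive, so it commutes with the cokernel of $p^h$. Hence
\[
T\mapsto\varprojlim_h\DD(T/p^hT)\qquad\text{and}\qquad D\mapsto\varprojlim_h\TT(D/p^hD)
\]
are quasi-inverse equivalences.

Invariants commute with limits, so these functors are $\DD$ and $\TT$ provided that $\Ohat\otimes_{\Zp}T$ and $\Ohat\otimes_{\OD}D$ are $p$-adically complete. For this it is enough that $T$ and $D$, as modules, are direct sums of a finitely generated projective module and a module killed by a power of $p$. This is clear for $T$. The quotient $P:=D/D[p^\infty]$ is \'etale and $p$-torsion free, and $P/pP$ is projective over $E_\Delta$ by Lemma \ref{proj}. So $P$ is projective by the local criterion of flatness (Thm.\ 22.3 in \cite{Ma}), and $D\cong P\oplus D[p^\infty]$.

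In the limit Prop.\ \ref{torsion} also gives $\Ohat\otimes_{\OD}\DD(T)\cong\Ohat\otimes_{\Zp}T$ and $(\Ohat\otimes_{\OD}D)^{H_\Delta}=D$. Compatibility with tensor products follows as in Thm.\ \ref{modp}.
\end{proof}

\begin{thm}\label{coeff}
For every finite extension $K/\Qp$ the functor $\DD$ induces equivalences
\begin{align*}
\Rep_\kappa(G_\Delta)&\simeq\Det{E_{\Delta,\kappa}}\ ,\\
\Rep_{\OK}(G_\Delta)&\simeq\Det{\mathcal{O}_{\Delta,K}}\ ,\\
\Rep_K(G_\Delta)&\simeq\Det{\mathcal{E}_{\Delta,K}}
\end{align*}
of tensor categories. The last one sends $V$ to $(\Ohat[p^{-1}]\otimes_{\Qp}V)^{H_\Delta}$, and its quasi-inverse sends $D$ to $(\Ohat[p^{-1}]\otimes_{\OD[p^{-1}]}D)^{\varphi_\Delta}$.
\end{thm}
\begin{proof}
On either side, an object with coefficients in $A\in\{\kappa,\OK\}$ is the same as an object with coefficients in $\Zp$ together with a $\Zp$-algebra map from $A$ to its endomorphism ring. The equivalence of Thm.\ \ref{integral} is $\Zp$-linear, so the first two equivalences follow. They respect tensor products by the same argument as before, with the comparison isomorphisms tensored over $A\otimes_{\Zp}\Ohat$.

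Every object of $\Rep_K(G_\Delta)$ contains a stable $\OK$-lattice since $G_\Delta$ is compact. Every \'etale module over $\mathcal{E}_{\Delta,K}$ is $D_0[p^{-1}]$ for an \'etale $D_0$ over $\mathcal{O}_{\Delta,K}$, which we may take to be $p$-torsion free. By finite generation, any morphism on either side respects given lattices after multiplication by a power of $p$. So the third equivalence, with the stated functors, is obtained from the second by inverting $p$.
\end{proof}

\begin{rem}
The group $\Gamma_\Delta$ plays no part in Prop.\ \ref{key}. Leaving it out everywhere, the same proof shows that $\Rep_{\Zp}(H_\Delta)$ is equivalent to the category of \'etale $\varphi_\Delta$-modules over $\OD$. Results of this form are proved by perfectoid methods in \cite{CKZ} and \cite{M}.
\end{rem}

\end{document}
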